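\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mcd}{\mathcal{D}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\scrh}{\mathscr{H}}
\newcommand{\hullc}{\scrh(\mcc)}
\newcommand{\hulld}{\scrh(\mcd)}
\newcommand{\cov}{\mathbf{Cov}}
\newcommand{\lpcz}{\mathbf{lpc_0}}
\newcommand{\fan}{\mathbf{Fan}}
\newcommand{\cntr}{\mathbf{Cntr}}
\newcommand{\tXh}{\widetilde{X}_{H}}
\newcommand{\txh}{\tilde{x}_{H}}

\title{Generalized coverings and final topologies}
\author{Claude}
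\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main results of Brazas's paper \emph{Generalized covering space theories}. A generalized covering is treated as a set on which paths act, and its topology is shown to be the final topology for the functions that respect this action. The existence of a covering then reduces to uniqueness of path lifts, which makes completeness and the universality of $\Delta$-coverings easy to check. A single test function, defined on the based path space, identifies the final topology as the whisker topology for locally path-connected test spaces and as the quotient topology for contractible ones. No separation or countability hypotheses are added.
\end{abstract}

\maketitle

\section{Introduction}

Over a path-connected, locally path-connected, semilocally simply connected space, a covering can be rebuilt from the way paths act on its points \cite{Spanier}. To reach wilder spaces, Fischer and Zastrow \cite{FZ} took the lifting criterion as the definition of a covering; related definitions appear in \cite{BDLM08,Dydak}. Brazas \cite{Brazas} allowed the criterion to be tested on an arbitrary class $\mcc$ of spaces. The results announced in his abstract are proved there as a series of theorems, which we collect in one statement. The terms are defined in the sections below.

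\begin{maintheorem}[Brazas]
Let $(X,x_0)$ be a path-connected space, $G=\pi_1(X,x_0)$, and $\mcc$ a class of non-empty path-connected spaces containing the disk, with coreflective hull $\hullc$.
\begin{enumerate}
\item[(A)] Monodromy $\mu:\cov_{\mcc}(X)\to G\mathbf{Set}$ is fully faithful.
\item[(B)] The category of all based $\hullc$-coverings is complete. The category of those over $(X,x_0)$ is complete and has an initial object.
\item[(C)] There are fully faithful functors, commuting with $\mu$, from $\cov_{\mcc}(X)$ to the $\hullc$-coverings of $X$ and to the $\Delta$-coverings of $X$.
\item[(D)] Every $\lpcz$-covering with subgroup $H\leq G$ is isomorphic to the endpoint projection $p_H:\tXh\to X$, where $\tXh$ has the whisker topology. Such a covering exists if and only if $p_H$ has unique path lifting, if and only if $(p_H)_*\pi_1(\tXh,\txh)=H$. For first countable $X$, the $\lpcz$-coverings and the $\Delta$-coverings coincide.
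\item[(E)] The first two sentences of \textup{(D)} hold for $\fan$-coverings when $\tXh$ has the quotient topology from the path space. A map is a $\fan$-covering if and only if its domain is in $\fan$ and it has continuous lifting of paths.
\end{enumerate}
\end{maintheorem}

Our proof starts from the notion of a \emph{horizontal} function into a set on which paths act. No topology on the set is involved. For a $\mcc$-covering $E\to X$, the continuous and the horizontal functions from objects of $\mcc$ to $E$ are the same. Since $E$ is itself such an object, this determines its topology.

This removes three kinds of work. First, \cite{Brazas} verifies the lifting criterion separately for coreflections, limits, pullbacks and the whisker topology. We verify it once, in Lemma \ref{recognition}, and the constructions then need only uniqueness of path lifts. Second, \cite{Brazas} has three separate proofs that a canonical bijection is a homeomorphism. All three become instances of Lemma \ref{admissible}. Third, we do not test topologies with arc-hedgehogs and arc-fans indexed by directed sets, because the function $\ell_a$ of Lemma \ref{pathspace} serves in place of both. Nets appear only in Proposition \ref{fans}, which reconciles two definitions of $\fan$.

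Several ingredients have earlier sources. Actions of the fundamental groupoid are treated in \cite{Brown}. Horizontal functions are the standard lifts of \cite{FZ}, described without a basepoint; they also occur in \cite[Lemma 2.5]{Semi}, where their continuity is proved by way of the path space. The equivalence of (2) and (3) in Lemma \ref{recognition} is known for the whisker topology \cite{FZ,BDLM08}, and the proof of (A) is the classical one. Final topologies for a class of test spaces are used in \cite[\S2]{BDLM08} and \cite[\S2.4]{Brazas}. Dydak \cite{Dydak} obtained a version of (D) using hedgehogs, and the covering in Lemma \ref{intersection} is a form of his Peano fibered product. The closest precedent for Lemma \ref{whisker} is \cite[Theorem 4.4]{BDLM12}, which presents the whisker topology for $H=1$ as a quotient of the locally path-connected coreflection of the path space. We do not need that theorem, since we look only at neighborhoods of a constant path. Contractions are used as sections of evaluation in \cite[\S6]{Brazas} and \cite{BM}, as they are here. Our contribution is the reduction of the whole theorem to Lemmas \ref{recognition}, \ref{admissible} and \ref{pathspace}.

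In Section 2, we develop the general theory and prove (A) and (B). Sections 3, 4 and 5 prove (C), (D) and (E). No result of \cite{Brazas} is assumed.

\section{Generalized coverings as actions}

\subsection{Notation and conventions}

A \emph{map} is a continuous function. The letters $X,Y,Z,E$ denote non-empty path-connected spaces, and $G=\pi_1(X,x_0)$. We write $I=[0,1]$, $\alpha\cdot\beta$ for concatenation, $\alpha^-$ for reversal, $c_x$ for a constant path, and $\alpha_t(s)=\alpha(st)$. A map has \emph{unique path lifting} if two paths in its domain with the same initial point and the same projection are equal.

The space $P(X,x)$ of paths starting at $x$ has the compact-open topology. By the exponential law, a function $Z\to P(X,x)$ is continuous exactly when its adjoint $Z\times I\to X$ is. In particular, $(\alpha,t)\mapsto\alpha_t$ is continuous and contracts $P(X,x)$ to $c_x$.

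Throughout, $\mcc$ is a class of non-empty path-connected spaces containing the disk $D^2$. Its \emph{coreflective hull} $\hullc$ consists of the non-empty path-connected quotients of topological sums of objects of $\mcc$. It contains $I$, which is a retract of $D^2$. A space $Y$ belongs to $\hullc$ whenever it has the final topology for some class of maps from objects of $\mcc$. Indeed, the class can be cut down to a set: keep one map witnessing each non-open subset, and add the constant maps $D^2\to Y$.

\begin{definition}[\cite{Brazas}]\label{covering}
A map $p:E\to X$ is a \emph{weak $\mcc$-covering} if, for all $Y\in\mcc$, $y\in Y$ and $e\in E$, each map $f:(Y,y)\to(X,p(e))$ with $f_*\pi_1(Y,y)\subseteq p_*\pi_1(E,e)$ has exactly one continuous lift $(Y,y)\to(E,e)$. It is a \emph{$\mcc$-covering} if also $E\in\mcc$. The \emph{subgroup} of a based $\mcc$-covering $p:(E,e)\to(X,x_0)$ is $p_*\pi_1(E,e)$. Subgroups of $G$ arising in this way are \emph{$\mcc$-covering subgroups}.
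\end{definition}

Morphisms of coverings are commutative squares of maps, based if the coverings are. In the category of coverings over a fixed space, such as $\cov_{\mcc}(X)$, the map of base spaces is the identity.

\subsection{Horizontal functions}

\begin{definition}
A (transitive) \emph{$\pi_1(X)$-set} is a non-empty set $A$ with a function $p:A\to X$ and a rule assigning to $a\in A$ and $\alpha\in P(X,p(a))$ a point $a\alpha\in p^{-1}(\alpha(1))$. We require that $a\alpha$ depend only on $a$ and the path-homotopy class of $\alpha$, that $ac_{p(a)}=a$ and $(a\alpha)\beta=a(\alpha\cdot\beta)$, and that for all $a,b\in A$ some $\alpha$ satisfy $a\alpha=b$.
\end{definition}

Let $S(a)=\{[\alpha]\in\pi_1(X,p(a))\mid a\alpha=a\}$ be the stabilizer of $a$. Then
\begin{equation}\tag{$*$}\label{stab}
a\alpha=a\beta\quad\Longleftrightarrow\quad \alpha(1)=\beta(1)\ \text{ and }\ [\alpha\cdot\beta^-]\in S(a).
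\end{equation}

\begin{example}\label{XH}
For $H\leq G$, identify $\alpha,\beta\in P(X,x_0)$ when $\alpha(1)=\beta(1)$ and $[\alpha\cdot\beta^-]\in H$. The set $\tXh$ of classes $[\alpha]_H$ is a $\pi_1(X)$-set, with $p_H([\alpha]_H)=\alpha(1)$ and $[\alpha]_H\beta=[\alpha\cdot\beta]_H$. The point $\txh=[c_{x_0}]_H$ has stabilizer $H$. If $a\in A$ lies over $x_0$ and $S(a)=H$, then by \eqref{stab}, $[\alpha]_H\mapsto a\alpha$ is an isomorphism $\tXh\to A$ of $\pi_1(X)$-sets.
\end{example}

\begin{example}\label{liftaction}
A weak $\mcc$-covering $p:E\to X$ lifts paths and path-homotopies uniquely, because $I$ is a retract of $D^2\cong I^2$. So $E$ is a $\pi_1(X)$-set, where $e\alpha$ is the endpoint of the lift of $\alpha$ starting at $e$, and $S(e)=p_*\pi_1(E,e)$. The \emph{monodromy} $\mu(p)$ is the transitive (right) $G$-set $p^{-1}(x_0)$.
\end{example}

For the rest of the paper, $A$ is a $\pi_1(X)$-set with projection $p$.

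\begin{definition}
A function $g:Y\to A$ is \emph{horizontal} if $p\circ g$ is continuous and
\[g(\gamma(1))=g(\gamma(0))\,(p\circ g\circ\gamma)\qquad\text{for every path $\gamma$ in $Y$.}\]
\end{definition}

If $g$ is horizontal, then so is $g\circ h$ for every map $h:Z\to Y$.

\begin{lemma}\label{lift}
A map $f:(Y,y)\to(X,p(a))$ has a horizontal lift $g:(Y,y)\to(A,a)$ if and only if $f_*\pi_1(Y,y)\subseteq S(a)$. The lift is unique.
\end{lemma}

\begin{proof}
We are forced to set $g(\gamma(1))=a(f\circ\gamma)$ for $\gamma\in P(Y,y)$. By \eqref{stab}, this is well defined exactly when the inclusion holds. In that case, given a path $\delta$ in $Y$, choose $\gamma$ from $y$ to $\delta(0)$. Then $g(\delta(1))=a(f\circ(\gamma\cdot\delta))=g(\delta(0))(f\circ\delta)$, so $g$ is horizontal.
\end{proof}

\begin{definition}
A topology on $A$ is \emph{$\mcc$-admissible} if $p$ is continuous and so is every horizontal function $Y\to A$ with $Y\in\mcc$. We write $A^{\mcc}$ for $A$ with the final topology for these functions. This is the finest $\mcc$-admissible topology.
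\end{definition}

\begin{lemma}\label{hull}
A $\mcc$-admissible topology on $A$ is $\hullc$-admissible. In such a topology, $t\mapsto a\alpha_t$ is a path from $a$ to $a\alpha$ lifting $\alpha$, so $A$ is path-connected. Moreover, $A^{\mcc}\in\hullc$.
\end{lemma}

\begin{proof}
Let $q:\coprod_i Z_i\to Y$ be a quotient map with $Z_i\in\mcc$, and let $g:Y\to A$ be horizontal. Each $g\circ q|_{Z_i}$ is horizontal, hence continuous, so $g$ is continuous. This applies to $t\mapsto a\alpha_t$, which is the horizontal lift of $\alpha:I\to X$ at $a$. Finally, $A^{\mcc}$ is path-connected and has a final topology for maps from objects of $\mcc$.
\end{proof}

\subsection{The topology of a $\mcc$-covering}

The next two lemmas pass from actions to coverings and back.

\begin{lemma}\label{recognition}
Give $A$ a $\mcc$-admissible topology and fix $a\in A$. The following are equivalent:
\begin{enumerate}
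\item $p:A\to X$ is a weak $\mcc$-covering,
\item $p$ has unique path lifting,
\item $p_*\pi_1(A,a)=S(a)$,
\item the identity function of $A$ is horizontal.
\end{enumerate}
When they hold, the given action is the one defined by lifting paths.
\end{lemma}

\begin{proof}
(1) $\Rightarrow$ (2) was noted in Example \ref{liftaction}.

(2) $\Rightarrow$ (4). A path $\gamma$ in $A$ must equal the lift $t\mapsto\gamma(0)(p\circ\gamma)_t$. Take $t=1$.

(4) $\Rightarrow$ (3). The identity is a horizontal lift of $p$, so $p_*\pi_1(A,a)\subseteq S(a)$ by Lemma \ref{lift}. If $[\alpha]\in S(a)$, then $t\mapsto a\alpha_t$ is a loop lifting $\alpha$.

(3) $\Rightarrow$ (4). By Lemma \ref{lift}, $p$ has a horizontal lift $g:(A,a)\to(A,a)$. Horizontality along the path $t\mapsto a\alpha_t$ gives $g(a\alpha)=a\alpha$. Thus $g$ is the identity.

(4) $\Rightarrow$ (1). By (4), every map into $A$ is horizontal. So for $Y\in\mcc$, a function $Y\to A$ is continuous if and only if it is horizontal. Also, (4) gives (3) at every point of $A$. The condition in Definition \ref{covering} is now Lemma \ref{lift}.

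The last assertion restates (4).
\end{proof}

\begin{lemma}\label{admissible}
If $p:E\to X$ is a weak $\mcc$-covering, then the topology of $E$ is $\mcc$-admissible. If also $E\in\hullc$, then $E=E^{\mcc}$.
\end{lemma}

\begin{proof}
Every map into $E$ is horizontal, by the definition of the action. Let $g:(Y,y)\to(E,e)$ be horizontal with $Y\in\mcc$. Lemma \ref{lift} gives $(p\circ g)_*\pi_1(Y,y)\subseteq S(e)=p_*\pi_1(E,e)$, so $p\circ g$ has a continuous lift $(Y,y)\to(E,e)$. This lift is horizontal and therefore equals $g$. Hence the topology of $E$ is admissible, and $E^{\mcc}$ is finer than $E$. If $E\in\hullc$, the horizontal function $id:E\to E^{\mcc}$ is continuous by Lemma \ref{hull}.
\end{proof}

\begin{theorem}\label{structure}
Let $H\leq G$. Every based $\hullc$-covering of $(X,x_0)$ with subgroup $H$ is isomorphic to $p_H:(\tXh^{\mcc},\txh)\to(X,x_0)$, and the following are equivalent:
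\begin{enumerate}
\item some based $\hullc$-covering of $(X,x_0)$ has subgroup $H$,
\item $p_H:\tXh^{\mcc}\to X$ is an $\hullc$-covering,
\item $p_H:\tXh^{\mcc}\to X$ has unique path lifting,
\item $(p_H)_*\pi_1(\tXh^{\mcc},\txh)=H$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $E$ is such a covering, Example \ref{XH} gives a based isomorphism $\tXh\cong E$ of $\pi_1(X)$-sets. Hence $\tXh^{\mcc}\cong E^{\mcc}=E$ over $X$, by Lemma \ref{admissible}. This proves the first assertion and (1) $\Rightarrow$ (2). By Lemma \ref{hull}, $\tXh^{\mcc}$ belongs to $\hullc$ and is $\hullc$-admissible. So (2), (3) and (4) are equivalent by Lemma \ref{recognition}, and together they give (1).
\end{proof}

Part (A) holds whether or not $\mcc$ is coreflective.

\begin{theorem}\label{monodromy}
Restriction to the fiber over $x_0$ is a fully faithful functor $\mu:\cov_{\mcc}(X)\to G\mathbf{Set}$.
\end{theorem}

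\begin{proof}
Let $p:E\to X$ and $p':E'\to X$ be $\mcc$-coverings and fix $e\in p^{-1}(x_0)$. A map $E\to E'$ over $X$ carries lifts of paths to lifts of paths, so it commutes with the actions. It therefore restricts to a $G$-map of fibers and is determined by its value at $e$. Conversely, a $G$-map $\phi:\mu(p)\to\mu(p')$ gives $S(e)\subseteq S(\phi(e))$, so $p$ lifts to a map $(E,e)\to(E',\phi(e))$. Its restriction is $\phi$, since $G$ acts transitively on $\mu(p)$.
\end{proof}

\subsection{Limits of based coverings}

One lemma accounts for pullbacks, intersections and limits.

\begin{lemma}\label{intersection}
Let $f_j:(X,x_0)\to(X_j,x_j)$, $j\in J$, be a set of maps, and let $H_j\leq\pi_1(X_j,x_j)$ be $\hullc$-covering subgroups. Then
\[H=\{g\in G\mid (f_j)_*(g)\in H_j\text{ for all }j\in J\}\]
is an $\hullc$-covering subgroup of $G$.
\end{lemma}

\begin{proof}
Choose $\hullc$-coverings $p_j:(E_j,e_j)\to(X_j,x_j)$ with subgroups $H_j$. Define $\phi_j:\tXh\to E_j$ by $\phi_j([\alpha]_H)=e_j(f_j\circ\alpha)$. By \eqref{stab}, these functions are well defined, and together with $p_H$ they separate the points of $\tXh$. We have
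\[p_j\circ\phi_j=f_j\circ p_H\qquad\text{and}\qquad\phi_j(a\beta)=\phi_j(a)(f_j\circ\beta),\]
so $\phi_j\circ g$ is horizontal whenever $g$ is. By Lemma \ref{admissible}, $\phi_j$ is therefore continuous on $\tXh^{\mcc}$.

Take two paths in $\tXh^{\mcc}$ with the same initial point and the same projection. Their composites with each $\phi_j$ agree, by unique path lifting for $p_j$. Hence the paths are equal, and Theorem \ref{structure} applies.
\end{proof}

\begin{theorem}\label{complete}
The category of all based $\hullc$-coverings is complete. The category of based $\hullc$-coverings over $(X,x_0)$ is complete and has an initial object.
\end{theorem}

\begin{proof}
Consider based $\hullc$-coverings of $X'$ and $X$ with subgroups $H'$ and $H$. By Definition \ref{covering}, a based map $g:X'\to X$ underlies a morphism between them exactly when $g_*H'\subseteq H$, and this morphism is unique. So the first category is equivalent to the category of triples $(X,x_0,H)$, with $H$ an $\hullc$-covering subgroup, whose morphisms are the based maps with $g_*H'\subseteq H$.

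Given a small diagram of triples $(X_j,x_j,H_j)$, let $X$ be the path component of the basepoint $x_0$ in $\lim X_j$. Let $f_j:X\to X_j$ be the projections and take $H$ as in Lemma \ref{intersection}. A cone from $(X',x',H')$ is the same as a based map $g:X'\to X$ with $(f_j\circ g)_*H'\subseteq H_j$ for all $j$, that is, with $g_*H'\subseteq H$. Thus $(X,x_0,H)$ is the limit.

The second category is likewise equivalent to the set of $\hullc$-covering subgroups of $G$, ordered by inclusion. Lemma \ref{intersection} with $f_j=id$ shows that this set contains $G$ and is closed under intersections. So it has all meets and a least element.
\end{proof}

\begin{remark}
The initial object must be taken in the based category, as in the abstract of \cite{Brazas}. The unbased $\lpcz$-coverings of $S^1$ have no initial object: any morphism to $\mathbb{R}\to S^1$ can be changed by a deck transformation.
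\end{remark}

\section{Changing the test spaces: $\Delta$-coverings}

The objects of $\Delta=\scrh(\{D^2\})$ are the path-connected $\Delta$-generated spaces. We abbreviate $A^{\{D^2\}}$ to $A^{\Delta}$.

\begin{theorem}\label{comparison}
Suppose $D^2\in\mcd\subseteq\hullc$. If $p:E\to X$ is a weak $\mcc$-covering, then $p:E^{\mcd}\to X$ is an $\hulld$-covering with the same monodromy. This defines a fully faithful functor $\cov_{\mcc}(X)\to\cov_{\hulld}(X)$ commuting with $\mu$.
\end{theorem}

\begin{proof}
The topology of $E$ is $\mcd$-admissible by Lemmas \ref{admissible} and \ref{hull}. So $E^{\mcd}$ is finer than $E$ and inherits unique path lifting. By Lemmas \ref{hull} and \ref{recognition}, it is an $\hulld$-covering with the same action. A morphism $E\to E'$ over $X$ carries horizontal functions to horizontal functions, so it is continuous as a function $E^{\mcd}\to(E')^{\mcd}$. The resulting functor commutes with $\mu$ and is therefore fully faithful by Theorem \ref{monodromy}.
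\end{proof}

The cases $\mcd=\mcc$ and $\mcd=\{D^2\}$ give (C). The theorem also shows that the subgroup of any weak $\mcc$-covering is a $\Delta$-covering subgroup.

\section{The whisker topology: $\lpcz$-coverings}

In view of Theorem \ref{structure}, the descriptions in (D) and (E) amount to computing the topology of $A^{\mcc}$ for particular classes $\mcc$. We use the same function each time.

\begin{lemma}\label{pathspace}
For $a\in p^{-1}(x)$, the function $\ell_a:P(X,x)\to A$, $\ell_a(\alpha)=a\alpha$, is horizontal.
\end{lemma}

\begin{proof}
Since $P(X,x)$ is contractible, endpoint evaluation $P(X,x)\to X$ has a horizontal lift taking $c_x$ to $a$. The path $t\mapsto\alpha_t$ joins $c_x$ to $\alpha$ and evaluates to $\alpha$, so this lift takes $\alpha$ to $a\alpha$.
\end{proof}

For open neighborhoods $U$ of $x$, the sets $P(U,x)$ form a neighborhood base at $c_x$, by the definition of the compact-open topology. Each of them is contractible. Put
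\[B(a,U)=\ell_a(P(U,x))=\{a\epsilon\mid\epsilon\in P(U,x)\}.\]
If $b\in B(a,U)$, then $B(b,U)=B(a,U)$. So these sets form a basis for a topology on $A$, the \emph{whisker topology}, in which $V$ is open exactly when each $a\in V$ has some $B(a,U)\subseteq V$.

Let $\lpcz$ be the class of non-empty path-connected, locally path-connected spaces. Sums and quotients preserve local path-connectedness, so $\scrh(\lpcz)=\lpcz$. For a space $Y$, let $lpc(Y)$ be $Y$ with the finer topology whose basis consists of the path components of the open sets of $Y$. A path in $Y$ remains continuous in $lpc(Y)$, as intervals are locally path-connected. Hence the basic sets remain path-connected, and $lpc(Y)\in\lpcz$; see \cite[\S2]{BDLM08}.

\begin{lemma}\label{whisker}
The topology of $A^{\lpcz}$ is the whisker topology. If $X$ is first countable, then $A^{\Delta}=A^{\lpcz}$.
\end{lemma}

\begin{proof}
Let $g:Y\to A$ be horizontal with $Y\in\lpcz$, and let $U$ be an open neighborhood of $p(g(y))$. Choose a path-connected neighborhood $N$ of $y$ with $p(g(N))\subseteq U$. Then $g(N)\subseteq B(g(y),U)$. Thus $g$ is continuous for the whisker topology, and whisker-open sets are open in $A^{\lpcz}$.

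Conversely, let $V$ be open in $A^{\lpcz}$, $a\in V$ and $x=p(a)$. The function $\ell_a$ is horizontal on $lpc(P(X,x))$, so $\ell_a^{-1}(V)$ is open there. It therefore contains the path component of $c_x$ in some $P(U,x)$, which is all of $P(U,x)$. Hence $B(a,U)\subseteq V$.

Now let $X$ be first countable. Since $D^2\in\lpcz$, it suffices to show that an open set $V$ of $A^{\Delta}$ is whisker-open. We splice paths as in \cite[\S2]{BDLM08}. Let $a\in V$ and let $U_1\supseteq U_2\supseteq\cdots$ be an open neighborhood base at $x=p(a)$. If no $B(a,U_n)$ lies in $V$, choose $\epsilon_n\in P(U_n,x)$ with $a\epsilon_n\notin V$. Joining $\epsilon_n$ to $\epsilon_{n+1}$ within $P(U_n,x)$ produces a path $\lambda$ in $P(X,x)$ with $\lambda(1/n)=\epsilon_n$ and $\lambda(0)=c_x$. The horizontal function $\ell_a\circ\lambda:I\to A^{\Delta}$ is continuous by Lemma \ref{hull}. So $a\epsilon_n\to a\in V$, a contradiction.
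\end{proof}

\begin{theorem}\label{lpctheorem}
Give $\tXh$ the whisker topology. Every based $\lpcz$-covering with subgroup $H$ is isomorphic to $p_H:\tXh\to X$, and the four conditions of Theorem \ref{structure} are equivalent for $\lpcz$ and this topology. If $X$ is first countable, then $\cov_{\lpcz}(X)=\cov_{\Delta}(X)$.
\end{theorem}

\begin{proof}
Combine Theorem \ref{structure} with Lemma \ref{whisker}. For first countable $X$, they show that both categories consist of the maps isomorphic over $X$ to some whisker projection $p_H$ with unique path lifting.
\end{proof}

\section{The quotient topology: $\fan$-coverings}

Let $\cntr$ be the class of contractible spaces and put $\fan=\scrh(\cntr)$. A contraction of $Z$ to a point $z_0$ is the same as a map $\sigma:Z\to P(Z,z_0)$ with $\sigma(z)(1)=z$ for all $z$.

\begin{lemma}\label{quotient}
For every $a\in A$, the function $\ell_a:P(X,p(a))\to A^{\cntr}$ is a quotient map.
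\end{lemma}

\begin{proof}
It is surjective by transitivity, and continuous because it is horizontal and has contractible domain. Let $g:Z\to A$ be any horizontal function with $Z$ contractible. Take $\sigma$ as above and choose $\beta$ with $a\beta=g(z_0)$. Then
\[g(z)=\ell_a\bigl(\beta\cdot(p\circ g\circ\sigma(z))\bigr),\]
so $g$ is the composite of a map $Z\to P(X,p(a))$ with $\ell_a$. Hence, if $\ell_a^{-1}(V)$ is open, so is every such $g^{-1}(V)$, and $V$ is open in $A^{\cntr}$.
\end{proof}

Taking $A=\tXh$ and $a=\txh$, and applying Theorem \ref{structure}, we obtain the first half of (E).

\begin{theorem}\label{fantheorem}
Give $\tXh$ the quotient topology for $P(X,x_0)\to\tXh$, $\alpha\mapsto[\alpha]_H$. Every based $\fan$-covering with subgroup $H$ is isomorphic to $p_H:\tXh\to X$, and the four conditions of Theorem \ref{structure} are equivalent for $\fan$ and this topology.
\end{theorem}

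Following \cite{Semi}, a map $p:E\to X$ has \emph{continuous lifting of paths} if the induced map $p_{\#}:P(E,e)\to P(X,p(e))$ is a homeomorphism for each $e\in E$.

\begin{theorem}\label{continuous}
A map $p:E\to X$ has continuous lifting of paths if and only if it is a weak $\cntr$-covering, if and only if it is a weak $\fan$-covering. In particular, $p$ is a $\fan$-covering exactly when $E\in\fan$ and $p$ has continuous lifting of paths.
\end{theorem}

\begin{proof}
For any $\mcc$, Lemmas \ref{admissible}, \ref{hull} and \ref{recognition} show that weak $\mcc$-coverings and weak $\hullc$-coverings are the same. This gives the second equivalence.

If $p$ is a weak $\cntr$-covering, then $p_{\#}$ is a continuous bijection, and $\ell_e$ is continuous by Lemmas \ref{admissible} and \ref{pathspace}. The inverse of $p_{\#}$ has the continuous adjoint $(\alpha,t)\mapsto\ell_e(\alpha_t)$, so it is continuous.

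Conversely, suppose $p$ has continuous lifting of paths. Let $f:(Z,z)\to(X,p(e))$ be a map with $Z$ contractible, and take $\sigma$ as above. Lifting the reverse of $f\circ\sigma(z)$ from $e$ gives a point $e'$ such that the lift of $f\circ\sigma(z)$ from $e'$ ends at $e$. Send $w\in Z$ to the endpoint of the lift of $f\circ\sigma(w)$ from $e'$. This is a continuous lift of $f$ taking $z$ to $e$. It is unique because $Z$ is path-connected and $p$ has unique path lifting.
\end{proof}

This completes the proof of the Main Theorem, with $\fan$ defined as in the abstract of \cite{Brazas}. The body of that paper uses a smaller generating class, and we finish by checking that it gives the same category. For a directed set $J$, topologize $J\cup\{\infty\}$ by the sets $\{k\}$ and $\{\infty\}\cup\{j\mid j>k\}$, for $k\in J$. The \emph{directed arc-fan} $F(J)$ is the cone on this space. Let $\mcf$ consist of $D^2$ and all directed arc-fans.

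\begin{proposition}\label{fans}
$\scrh(\mcf)=\fan$.
\end{proposition}

\begin{proof}
Cones are contractible, so it suffices to show that a contractible space $Z$ has the final topology for the maps from directed arc-fans. Let $V\subseteq Z$ be non-open. Choose a net $(z_j)_{j\in J}$ outside $V$ converging to a point $z_\infty\in V$. We may take $J$ to be the product of $\mathbb{N}$ with the neighborhoods of $z_\infty$, so that $J$ has no maximal element and $\infty$ is not isolated. With $\sigma$ as above, $(j,t)\mapsto\sigma(z_j)(t)$ induces a map $f:F(J)\to Z$. The set $f^{-1}(V)$ meets $(J\cup\{\infty\})\times\{1\}$ only in $(\infty,1)$, so it is not open.
\end{proof}

\end{document}
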